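\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\h}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spr}{spr}
\let\Im\undefined
\let\Re\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Re}{Re}

\begin{document}

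\title[Stability under all small potentials]{On the stability of absolutely continuous spectrum under all small potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study label invariant operators on trees of finite cone type in which siblings may be coupled, so that there can be a magnetic field. Up to finitely many points, the absolutely continuous spectrum splits into two finite unions of intervals. On the first, where transmission is not reciprocal, the spectrum stays purely absolutely continuous under \emph{every} sufficiently small bounded potential. No symmetry, randomness or decay is needed. On the second it is destroyed by an arbitrarily small potential vanishing at infinity. Real operators have only the second kind of spectrum. On branching trees almost all complex couplings, and already an arbitrarily weak flux, give only the first. We obtain the same stability near the energy zero for a periodic nearest neighbor operator on hyperbolic kagome lattices, and for a periodic operator on every non-elementary hyperbolic group.
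\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether the absolutely continuous spectrum of a periodic operator can survive all potentials of small supremum norm. Keller, Lenz and Warzel \cite{KLW} proved that on non regular trees of finite cone type it survives all small potentials which depend only on the label of a vertex and on its distance to the root. They asked whether this symmetry is necessary \cite[Remark (b) after Theorem 2]{KLW}.

We show that the answer is decided by time reversal. We allow label invariant couplings between siblings. These create triangles, and triangles can carry magnetic flux. Our main result states that, at energies where transmission from a vertex to a forward neighbor differs from transmission in the opposite direction, the spectrum remains purely absolutely continuous under every small perturbation of bounded range. At the remaining energies of the spectrum, with finitely many exceptions, arbitrarily small potentials open gaps and remove the absolutely continuous spectrum. So the symmetry assumption of \cite{KLW} cannot be dropped on the trees considered there, but it becomes superfluous after an arbitrarily weak magnetic coupling is switched on.

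The mechanism is visible in first order. A potential $v$ changes the Green function $G(o,o)$ by $-\sum_x v(x)G(o,x)G(x,o)$. Inside the spectrum, conservation of current keeps the sums of $|G(o,x)|^2$ and of $|G(x,o)|^2$ over a sphere of order one. For a real operator the two factors agree, and a well chosen $v$ makes all spheres add up. In a magnetic field the two factors can live on different parts of the sphere, and then their overlap decays exponentially. We turn this into a resolvent bound with an exponential weight $e^{f}$. The weight commutes with all potentials, so the bound is stable.

The phenomenon is not confined to tree-like graphs. On a group, a quasimorphism can play the role of $f$. This yields examples on tilings of the hyperbolic plane and on all non-elementary hyperbolic groups.

We now compare with earlier work. Stability under weak \emph{random} potentials is known for regular trees \cite{Kl,ASW,FHS} and for trees of finite cone type \cite{KLW2}. Recent preprints treat the hyperbolic square lattice \cite{BO} and $\Z^d$, $d\ge3$ \cite{OA}. These results hold for almost every potential, and on trees Theorem~\ref{main2} shows that they cannot hold for all.

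The closest precedent is due to Hamza and Joye \cite{HJ}. For \emph{unitary} quantum walks on regular trees with coins near certain permutation matrices, they prove purely absolutely continuous spectrum for every configuration of phases, by counting paths. Deterministic stability is also known for states running along the edge of a quantum Hall system \cite{MMP,FGW} and for currents along leads in unitary networks \cite{ABJ}. These rely on a boundary or a lead. We know of no earlier self-adjoint operator of finite range, invariant under a group with finitely many orbits, whose absolutely continuous spectrum was shown to survive all small potentials.

Several tools are borrowed. Conjugation by exponential weights goes back to Combes and Thomas \cite{CT} and is the imaginary gauge transformation of Hatano and Nelson \cite{HN}. We use it inside the spectrum, in the manner of spectral deformation \cite{AC}. Algebraicity of Green functions on trees is familiar from \cite{NW,ABS}. Removing absolutely continuous spectrum by sparse barriers is an idea of Simon and Spencer \cite{SS}. That staggered chirality on the Euclidean kagome lattice produces straight one-way channels was observed in \cite{BKDTL}, and quasimorphisms given by differential forms appear in \cite{BG}.

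Section~\ref{s:Models} contains the models and the results. In Section~\ref{s:Recursion} we derive the recursion formulas and a factorization of the operator. Section~\ref{s:Algebraic} treats the resulting algebraic equations, Section~\ref{s:Weights} the weighted estimates, and Section~\ref{s:Gaps} the opening of gaps. The theorems are proved in the last section.

\section{Models and Results}\label{s:Models}

Let $V$ be the vertex set of a connected graph of bounded degree with metric $d$. For an operator $K$ on $\ell^2(V)$ write $K(x,y)=\langle\de_x,K\de_y\rangle$. Let $\W_R$ be the set of bounded self-adjoint operators $W$ with $W(x,y)=0$ whenever $d(x,y)>R$. Thus $\W_0$ consists of the bounded real potentials.

We call an energy $E$ \emph{stable} for a bounded self-adjoint operator $H$ if for every $R\geq0$ there are $\lm,\rho>0$ such that
\[
(E-\rho,E+\rho)\subseteq\si_{\ac}(H+W)\quad\text{and}\quad (E-\rho,E+\rho)\cap\si_{\mathrm{sing}}(H+W)=\emptyset
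\]
for all $W\in\W_R$ with $\|W\|\le\lm$.

Our trees are built from a finite set $\A$ of labels and an extra label $*$ for the root $o$. Put $\A_*=\A\cup\{*\}$. For each $j\in\A_*$ we are given a finite nonempty set $S_j$ and a labeling $a:S_j\to\A$. In the tree $\T$, the set $S_x$ of forward neighbors of a vertex $x$ with label $a(x)=j$ is a copy of $S_j$. The only assumption is that the substitution matrix
\[
M_{j,k}=\#\{y\in S_j: a(y)=k\},\qquad j,k\in\A,
\]
is irreducible. We write $|x|=d(o,x)$, and $\T_x$ for the forward tree of $x$.

For each $j\in\A_*$ we fix a number $w_j\in\R$, a vector $c_j\in\C^{S_j}$ without zero entries, and a Hermitian matrix $B_j$ on $S_j$ with zero diagonal. The operator $L\in\W_2$ has the matrix elements
\[
L(x,x)=w_j,\qquad L(y,x)=\ov{L(x,y)}=c_j(y),\qquad L(y,y')=B_j(y,y')
\]
for $a(x)=j$ and distinct $y,y'\in S_x$, and no others. The \emph{flux} through a triangle $x,y,y'$ is the argument of $\ov{c_j(y)}B_j(y,y')c_j(y')$.

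\begin{ex}
(1.) For $w_j=0$, $c_j\equiv1$ and $B_j=0$ we obtain adjacency operators. These include all those studied in \cite{KLW}.

(2.) Let $\A$ have one element, with two forward neighbors, $w=0$, $c=(1,1)$ and $B(1,2)=e^{i\theta}$. Give the root two such pairs. Then $L$ is the magnetic Laplacian with flux $\theta$ on the Husimi cactus, the tree of triangles with two triangles at each vertex. This is a Cayley graph of $\Z_3*\Z_3$, and in a suitable gauge $L$ is invariant under that group.
\end{ex}

Let $\h$ be the upper half plane. For $a(x)=j$ let $L_j$ be the restriction of $L$ to $\T_x$, and let $G_j(z)=(L_j-z)^{-1}$ for $z\in\h$. We set
\begin{equation}\label{e:def}
s_j(z)=-\frac1{G_j(x,x;z)},\qquad \al(y)=\frac{G_j(y,x;z)}{G_j(x,x;z)},\qquad \be(y)=\frac{G_j(x,y;z)}{G_j(x,x;z)}
\end{equation}
for $y\in S_x$. The transmission amplitudes $\al(y)$ and $\be(y)$ depend only on $z$ and on the element of $S_j$ corresponding to $y$.

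Let $\Sigma$ be the union of all open sets $U\subseteq\R$ such that all $s_j$, $j\in\A$, extend to continuous maps $\h\cup U\to\h$. The amplitudes extend continuously to $\Sigma$ by Lemma~\ref{l:rec} below. For $E\in\Sigma$ define
\[
Q_{j,k}(E)=\sum_{y\in S_j,\ a(y)=k}|\al(y)\be(y)|,\qquad j,k\in\A .
\]
We will see that the spectral radius $\spr Q(E)$ is at most one. Put
\[
\Sigma_+=\{E\in\Sigma:\spr Q(E)<1\},\qquad \Sigma_0=\Sigma\setminus\Sigma_+ .
\]
We call the energies in $\Sigma_0$ \emph{reciprocal}, for the following reason.

\begin{prop}\label{p:bands}
The set $\Sigma$ is nonempty and $\si_{\ac}(L)=\clos\Sigma$. There is a finite set $F$ such that $\si(L)\subseteq\Sigma\cup F$ and both $\Sigma_+\setminus F$ and $\Sigma_0\setminus F$ are finite unions of open intervals. An energy in $\Sigma\setminus F$ lies in $\Sigma_0$ if and only if $|\al(y)|=|\be(y)|$ for all $y\in S_j$, $j\in\A$.
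\end{prop}

Here is the main result.

\begin{thm}\label{main1}
Every energy in $\Sigma_+$ is stable for $L$. In particular, for every compact $I\subseteq\Sigma_+$ there is $\lm>0$ such that for all $v:V\to[-\lm,\lm]$
\[
I\subseteq\si_{\ac}(L+v)\qquad\text{and}\qquad I\cap\si_{\mathrm{sing}}(L+v)=\emptyset .
\]
Moreover, the Green functions of $L+v$ continue holomorphically from $\h$ to a neighborhood of $I$ which does not depend on $v$.
\end{thm}

The set $\Sigma_+$ cannot be enlarged, apart from finitely many points.

\begin{thm}\label{main2}
For every $\lm>0$ there is $v:V\to[-\lm,\lm]$ with $v(x)\to0$ as $|x|\to\infty$ such that
\[
\si_{\ac}(L+v)=\clos\Sigma_+ .
\]
\end{thm}

The next theorem tells which case occurs.

\begin{thm}\label{main3}
\emph{(a)} If all $c_j$ and $B_j$ are real, then $\Sigma_+=\emptyset$.

\emph{(b)} Suppose that every row of every $B_j$, $j\in\A$, has at most one nonzero entry, and that at least one of the resulting triangles has flux outside $\pi\Z$. Then $\Sigma_+=\Sigma$.

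\emph{(c)} Suppose that $\#S_j\geq2$ for some $j\in\A$. Then $\Sigma_0$ is finite for Lebesgue almost every choice of $(w_j,c_j,B_j)_{j\in\A}$.
\end{thm}

For the Husimi cactus with $\theta\notin\pi\Z$, all of $\Sigma$ is therefore stable. For $\theta=\pi/2$ we will find $\Sigma=(-\phi^{5/2},\phi^{5/2})$, where $\phi$ is the golden mean. For the trees of \cite{KLW} we get the following.

\begin{cor}
Let $L^0$ be an adjacency operator as in Example (1.), and suppose some $S_j$, $j\in\A$, contains two elements $y\ne y'$. Let $L^\kappa$ arise from $L^0$ by setting $B_j(y,y')=i\kappa=-B_j(y',y)$.

\emph{(a)} There are arbitrarily small potentials $v$ vanishing at infinity with $\si_{\ac}(L^0+v)=\emptyset$.

\emph{(b)} Let $\Sigma$ and $F$ be the sets belonging to $L^0$, and let $I\subseteq\Sigma\setminus F$ be compact. Then every energy in $I$ is stable for $L^\kappa$, for all sufficiently small $\kappa\neq0$.
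\end{cor}

\textbf{Remarks.} (a) Theorem~\ref{main1} covers every realization of a weak Anderson potential with an arbitrary bounded distribution and arbitrary correlations. It also covers radial, periodic and quasiperiodic potentials. In all these cases the local spectral densities are real analytic on $I$.

(b) There is a consequence for real operators. The adjacency operator of a suitable threefold cover of the Husimi cactus is the direct sum of the operators with flux $0$ and $\pm2\pi/3$. It keeps absolutely continuous spectrum under all small potentials which are invariant under the deck group $\Z_3$.

For perturbations vanishing at infinity no smallness is needed, and no rate of decay.

\begin{thm}\label{main4}
Let $W\in\W_R$ be compact, for instance a potential vanishing at infinity. Then $\clos\Sigma_+\subseteq\si_{\ac}(L+W)$. If $\Sigma_0$ is finite, then
\[
\si_{\ac}(L+W)=\si_{\ac}(L)\qquad\text{and}\qquad\si_{\mathrm{sc}}(L+W)=\emptyset .
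\]
\end{thm}

Finally we leave the class of trees. For $k\geq4$, the \emph{hyperbolic kagome lattice} $\mathcal K_k$ is the graph of the tiling of the hyperbolic plane in which two regular triangles and two regular $2k$-gons alternate around every vertex. Its vertices are the midpoints of the edges of the regular tiling $\{2k,3\}$, whose graph is bipartite. So we can color the triangles black and white, with one of each color at every vertex. Orient the black triangles counterclockwise and the white ones clockwise. The orientation and color preserving isometries of the tiling act transitively on the vertices.

A function $\Phi$ on a group is a \emph{homogeneous quasimorphism} if its defect $\sup_{g,h}|\Phi(gh)-\Phi(g)-\Phi(h)|$ is finite and $\Phi(g^n)=n\Phi(g)$ for all $g$ and all $n\in\Z$.

\begin{thm}\label{main5}
\emph{(a)} Let $H$ be the nearest neighbor operator on $\mathcal K_k$, $k\geq4$, with $H(y,x)=i=-H(x,y)$ for every oriented edge $x\to y$. Then the energy $0$ is stable for $H$.

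\emph{(b)} Let $\Lambda$ be a finitely generated group with a homogeneous quasimorphism which is not a homomorphism. Then there is a $\Lambda$-invariant self-adjoint operator of finite range on $\ell^2(\Lambda\times\Z_3)$ for which the energy $0$ is stable.
\end{thm}

In (b), ranges refer to the product of a Cayley graph of $\Lambda$ with a triangle. Every non-elementary hyperbolic group satisfies the hypothesis \cite{EF}.

\textbf{Remark.} Theorem~\ref{main5} gives an interval around one energy, and we have no analogue of Theorem~\ref{main2} in this setting. Proposition~\ref{p:nogo} shows that our method cannot work for real operators, nor for periodic operators on amenable groups. We do not know whether every non-amenable group carries a periodic operator with a stable energy.

\section{The recursion formulas and a factorization}\label{s:Recursion}

We first express the Green function at a vertex through those at its forward neighbors. Then we write the operator as a product of triangular factors.

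\subsection{Recursion formulas}

Let $j\in\A_*$ and let $s\in\C^{S_j}$ be such that $B_j-\diag s$ is invertible. Define
\begin{equation}\label{e:D}
D=(B_j-\diag s)^{-1},\qquad \al=-Dc_j,\qquad \be=-c_j^*D,\qquad \Psi_j(s)=c_j^*Dc_j .
\end{equation}
For real $s$ we have $\be(y)=\ov{\al(y)}$.

\begin{lemma}\label{l:rec}
For $s\in\h^{S_j}$ the matrix $B_j-\diag s$ is invertible, $\partial\Psi_j/\partial s_y=\al(y)\be(y)$, and
\begin{equation}\label{e:current}
\Im\Psi_j(s)=\sum_{y\in S_j}|\al(y)|^2\Im s_y=\sum_{y\in S_j}|\be(y)|^2\Im s_y>0 .
\end{equation}
For $z\in\h$ the functions in \eqref{e:def} satisfy
\begin{equation}\label{e:rec}
s_j(z)=z-w_j+\Psi_j\big((s_{a(y)}(z))_{y\in S_j}\big),\qquad j\in\A_*,
\end{equation}
and the amplitudes in \eqref{e:def} are given by \eqref{e:D} with $s_y=s_{a(y)}(z)$.
\end{lemma}

\begin{proof}
The imaginary part of $B_j-\diag s$ is negative definite, so the matrix is invertible, and
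\[
\Im D=D^*(\diag\Im s)D=D(\diag\Im s)D^* .
\]
This gives \eqref{e:current}, with positivity because $Dc_j\ne0$. The derivative follows from $\partial D/\partial s_y=D\de_y\de_y^*D$.

Remove $x$ from $\T_x$. The trees $\T_y$, $y\in S_x$, are then coupled only through $B_j$. Hence the resolvent of the remaining operator, compressed to $S_x$, equals $D$. Now \eqref{e:rec} and the formulas for the amplitudes follow by taking the Schur complement with respect to $x$.
\end{proof}

For $E\in\Sigma$ let $\gm=(\Im s_j(E))_{j\in\A}$. By \eqref{e:current} and \eqref{e:rec},
\begin{equation}\label{e:Hell}
\gm_j-(Q\gm)_j=\frac12\sum_{y\in S_j}\big(|\al(y)|-|\be(y)|\big)^2\gm_{a(y)}\geq0 .
\end{equation}
In particular, $\spr Q(E)\le1$.

\subsection{A factorization}

Let $z\in\C$ and let $v$ be a bounded potential. We call a bounded family $(s_x)_{x\in V}$ of complex numbers a \emph{solution} if $s_o\ne0$, the inverses $D_x=(B_{a(x)}-\diag(s_y)_{y\in S_x})^{-1}$ exist and are uniformly bounded, and
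\[
s_x=z-w_{a(x)}-v(x)+\Psi_{a(x)}\big((s_y)_{y\in S_x}\big),\qquad x\in V.
\]
Define $\al(y),\be(y)$ for $y\in S_x$ by \eqref{e:D}. Let $X$ and $Y$ be the operators whose only nonzero matrix elements are
\[
X(y,x)=\al(y),\qquad Y(x,y)=\be(y),\qquad y\in S_x .
\]
Let $\mathcal D$ be the block diagonal operator which equals $-1/s_o$ at the root and $D_x$ on each $S_x$.

\begin{lemma}\label{l:fact}
For every solution,
\[
L+v-z=(1-Y)\,\mathcal D^{-1}(1-X).
\]
Moreover,
\begin{equation}\label{e:norm}
\|X^n\|^2=\sup_{x_0\in V}\ \sum_{x_1\in S_{x_0}}\cdots\sum_{x_n\in S_{x_{n-1}}}\ \prod_{i=1}^n|\al(x_i)|^2,
\end{equation}
and likewise for $Y$ with $\be$. If $X$ and $Y$ have spectral radius less than one, then $L+v-z$ is invertible, and its inverse $\sum_{m,n\geq0}X^m\mathcal DY^n$ has the entry $-1/s_o$ at $(o,o)$.
\end{lemma}

\begin{proof}
By \eqref{e:D}, the operator $-\mathcal D^{-1}X$ has the entries $c_{a(x)}(y)$ at $(y,x)$, and $-Y\mathcal D^{-1}$ is its adjoint. The off-diagonal part of $\mathcal D^{-1}$ gives the couplings between siblings. The operator $Y\mathcal D^{-1}X$ is diagonal with entries $\Psi_{a(x)}$. So the diagonal of the product is $-s_x+\Psi_{a(x)}=w_{a(x)}+v(x)-z$.

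Formula \eqref{e:norm} holds because the vectors $X^n\de_x$, $x\in V$, have disjoint supports. The same applies to $Y^*$. The last claim follows from the Neumann series, since the row of $X$ and the column of $Y$ at $o$ vanish.
\end{proof}

The lemma applies equally to each $L_j$, by giving the root the data of the label $j$.

\section{Algebraic equations}\label{s:Algebraic}

The recursion \eqref{e:rec} is a finite system of rational equations. Its Jacobian with respect to $(s_j)_{j\in\A}$ is $1-N$, where
\[
N_{j,k}=\sum_{y\in S_j,\ a(y)=k}\al(y)\be(y).
\]
Differentiation in $z$ gives
\begin{equation}\label{e:deriv}
(1-N)s'=(1,\dots,1).
\end{equation}

\subsection{The exceptional set}

\begin{lemma}\label{l:F}
There is a finite set $F\subset\R$ such that the following holds for each component $J$ of $\R\setminus F$.

\emph{(1.)} The functions $s_j$, the amplitudes and the matrices $D$ continue holomorphically from $\h$ across $J$. None of $s_j$, $\al(y)$, $\be(y)$, $\det(1-N)$ has a zero in $J$.

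\emph{(2.)} $J$ is contained in $\R\setminus\si(L)$, in $\Sigma_+$ or in $\Sigma_0$. An energy $E\in J\cap\Sigma$ is in $\Sigma_0$ if and only if $|\al(y)|=|\be(y)|$ for all $y\in S_j$, $j\in\A$.

\emph{(3.)} If $J\subseteq\Sigma$, then there are $j\in\A$ and $y\in S_j$ such that $\al(y)\be(y)\notin\R$ at every point of $J$.
\end{lemma}

\begin{proof}
As $z\to i\infty$ we have $s_j\sim z$, $\al(y)\sim c_j(y)/z$, $\be(y)\sim\ov{c_j(y)}/z$ and $N\to0$. So none of the functions in (1.) vanishes identically.

Consider the field generated over $\C(z)$ by the $s_j$, $j\in\A$. By \eqref{e:rec}, any derivation $\partial$ of this field over $\C(z)$ satisfies $(1-N)\partial s=0$, and so $\partial=0$. A finitely generated extension in characteristic zero without nonzero derivations is algebraic \cite[Chapter VIII, \S5]{La}. Thus all functions in (1.) are algebraic, and (1.) holds once $F$ contains their real branch points, poles and zeros.

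Their real and imaginary parts on $J$ are algebraic too. After enlarging $F$ we may therefore assume that each of
\[
\Im s_j,\qquad |\al(y)|^2-|\be(y)|^2,\qquad \Im\big(\al(y)\be(y)\big)
\]
vanishes either everywhere or nowhere on $J$.

(2.) By \eqref{e:current}, $\Im s_k>0$ and $M_{j,k}>0$ imply $\Im s_j>0$. As $M$ is irreducible, either $J\subseteq\Sigma$ or all $s_j$ are real on $J$.

In the second case $\be=\ov\al$, so $N$ has the entries $\sum|\al(y)|^2\geq0$. Since $\Im s_j(E+i\eta)\geq\eta$, we have $s_j'(E)\geq1$. Then \eqref{e:deriv} shows $Ns'\le\kappa s'$ for some $\kappa<1$. Lemma~\ref{l:fact} gives $E\notin\si(L)$.

In the first case $Q$ is irreducible. By \eqref{e:Hell} and the Perron--Frobenius theorem, $\spr Q=1$ holds exactly if $Q\gm=\gm$, that is, if $|\al|=|\be|$. This holds everywhere or nowhere on $J$.

(3.) Otherwise $N$ is real on $J$. By \eqref{e:deriv}, $s'$ is real, so $\Im s_j$ equals a constant $\gm_j>0$ on $J$. Let $P(z,\cdot)$ be the monic minimal polynomial of $s_j$ over $\C(z)$. Its coefficients are real rational functions, because $s_j(z)$ is real for large real $z$. Conjugating $P(E,s_j(E))=0$ gives $P(E,s_j(E)-2i\gm_j)=0$ on $J$. By minimality, $P(z,t-2i\gm_j)=P(z,t)$. Comparing the second highest coefficients in $t$ gives $\gm_j=0$, a contradiction.
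\end{proof}

\subsection{Triangles with flux}

\begin{lemma}\label{l:pair}
Let $y,y'\in S_j$ be coupled by $B_j$ to each other and to no other element. Put $\tau=\ov{c_j(y)}B_j(y,y')c_j(y')$. Then, for $s\in\h^{S_j}$,
\[
|\al(y)|^2-|\be(y)|^2=\frac{4\,\Im\tau\,\Im s_{y'}}{|\Delta|^2},\qquad \Delta=s_ys_{y'}-|B_j(y,y')|^2 .
\]
If $\tau$ is real, then $\al(y)\be(y)\ne0$.
\end{lemma}

\begin{proof}
Inverting the $2\times2$ block in \eqref{e:D} gives
\[
\Delta\,\ov{c_j(y)}\,\al(y)=|c_j(y)|^2s_{y'}+\tau,\qquad \Delta\,c_j(y)\,\be(y)=|c_j(y)|^2s_{y'}+\ov\tau .
\]
Both statements follow.
\end{proof}

\section{Weighted resolvent estimates}\label{s:Weights}

In this section we give a criterion for stability on an arbitrary connected graph of bounded degree, and we verify it for our models. For a Lipschitz function $f:V\to\R$ and a kernel $K$ put
\[
K^f(x,y)=e^{-f(x)}K(x,y)e^{f(y)} .
\]
We use three elementary facts.

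First, $\|W^f\|\le C_{R,f}\|W\|$ for bounded operators $W$ of range $R$, by the Schur test.

Second, $(KK')^f=K^fK'^f$ if $K,K',K^f,K'^f$ are bounded, because the sums defining the two kernels agree term by term.

Third, the three lines theorem, applied to matrix elements between finitely supported vectors, gives
\begin{equation}\label{e:three}
\|K^{(1-t)f_0+tf_1}\|\le\|K^{f_0}\|^{1-t}\|K^{f_1}\|^{t},\qquad 0\le t\le1 .
\end{equation}

\subsection{A criterion for stability}

Let $H$ be a bounded self-adjoint operator of finite range and $G(z)=(H-z)^{-1}$. We say that $H$ is \emph{directed} at $E\in\R$ if there are a Lipschitz function $f$ and $C,r>0$ such that
\begin{equation}\label{e:dir}
\|G(z)^f\|\le C\qquad\text{for all }z\in\h\text{ with }|z-E|<r .
\end{equation}

\begin{prop}\label{p:crit}
Let $H$ be directed at $E\in\si(H)$ and let $R\geq0$. Then there are $\lm,\rho>0$ such that the following holds with $J=(E-\rho,E+\rho)$.

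\emph{(1.)} If $W\in\W_R$ and $\|W\|\le\lm$, then the Green functions of $H+W$ continue holomorphically from $\h$ to the disc $|z-E|<\rho$. Moreover, $J\subseteq\si_{\ac}(H+W)$ and $J\cap\si_{\mathrm{sing}}(H+W)=\emptyset$. In particular, $E$ is stable.

\emph{(2.)} If $W\in\W_R$ is compact, then $J\subseteq\si_{\ac}(H+W)$, and $H+W$ has no singular continuous spectrum in $J$.
\end{prop}

\begin{proof}
(1.) For $z$ as in \eqref{e:dir} we have $G(z)^f=(H^f-z)^{-1}$. Letting $z\to E$ shows that $H^f-E$ is invertible, with inverse of norm at most $C$. Choose $\lm$ and $\rho\le r$ such that $\|W^f\|+\rho\le1/(2C)$. Then
\[
\|(H^f+tW^f-z)^{-1}\|\le2C\qquad\text{for }|t|\le1,\ |z-E|<\rho .
\]
Fix $z\in\h$ in this disc and $x,y\in V$. Both sides of
\begin{equation}\label{e:cont}
(H+tW-z)^{-1}(x,y)=e^{f(x)-f(y)}\,(H^f+tW^f-z)^{-1}(x,y)
\end{equation}
are real analytic in $t\in[-1,1]$. They agree for small $t$, by the Neumann series and multiplicativity. Hence they agree for $t=1$. This provides the continuation and bounds the diagonal Green functions by $2C$. So all spectral measures of $H+W$ are absolutely continuous on $J$.

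It remains to see that some density is positive. Let $K(x,y)=G(x,y;E+i0)$, so that $K^f=(H^f-E)^{-1}$. The kernel $(K(x,y)-\ov{K(y,x)})/2i$ is positive semidefinite, being a pointwise limit of the operators $\Im G(z)$. Suppose its diagonal vanishes. Then $K$ is Hermitian, so $K^{-f}=(K^f)^*$ is bounded, and $K$ is bounded by \eqref{e:three}. As $(H-E)K=1$, this contradicts $E\in\si(H)$.

Thus $\Im K(x,x)>0$ for some $x$. By \eqref{e:cont}, the Green function of $H+W$ at $(x,x)$ differs from $K(x,x)$ on the disc by at most $2C^2(\|W^f\|+\rho)$. After decreasing $\lm$ and $\rho$, its imaginary part is positive on $J$.

(2.) Let $P$ be the projection onto a finite set of vertices so large that $W_1=W-PWP$ has norm at most $\lm$. Then (1.) applies to $H+W_1$, whose resolvent we denote by $G_1$. Perturbations of finite rank preserve the absolutely continuous spectrum. With $W_2=PWP$,
\[
(H+W-z)^{-1}=G_1-G_1P\,(1+W_2PG_1P)^{-1}W_2PG_1 .
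\]
The finite determinant $\det(1+W_2PG_1P)$ is holomorphic in the disc and has no zeros in $\h$. So the Green functions of $H+W$ are meromorphic in the disc. The singular parts of the spectral measures in $J$ are therefore carried by a discrete set.
\end{proof}

\subsection{The estimate on trees}

\begin{prop}\label{p:tree}
$L$ is directed at every $E\in\Sigma_+$.
\end{prop}

\begin{proof}
For $z\in\h$, the family $s_x=s_{a(x)}(z)$ is a solution with $v=0$. We claim that, as kernels,
\begin{equation}\label{e:series}
(L-z)^{-1}=\sum_{m,n\geq0}X^m\mathcal DY^n,\qquad z\in\h .
\end{equation}
For large $\Im z$ this is Lemma~\ref{l:fact}. At the entry $(x,y)$ only terms with $m\le|x|$ and $n\le|y|$ contribute. So both sides are holomorphic on $\h$ entry by entry, which proves the claim.

Write $\al_E,\be_E$ for the amplitudes at $E$, and for $\eps>0$ put
\[
q(y)=(|\al_E(y)|+\eps)(|\be_E(y)|+\eps),\qquad e^{2g(y)}=\frac{|\al_E(y)|+\eps}{|\be_E(y)|+\eps}.
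\]
As $E\in\Sigma_+$, we can fix $\eps$ so small that the matrix with entries $\sum_{y\in S_j,\,a(y)=k}q(y)$, $j,k\in\A$, has spectral radius less than one. Define
\[
f(o)=0,\qquad f(y)=f(x)+g(y)\quad\text{for }y\in S_x .
\]
This function is Lipschitz. The entries of $X^f$ and $Y^f$ are $e^{-g(y)}\al(y)$ and $e^{g(y)}\be(y)$. At $z=E$,
\[
e^{-2g(y)}|\al(y)|^2<q(y)\qquad\text{and}\qquad e^{2g(y)}|\be(y)|^2<q(y).
\]
These are finitely many strict inequalities, so they persist for $z\in\h$ near $E$. The argument for \eqref{e:norm} now gives
\[
\|(X^f)^n\|+\|(Y^f)^n\|\le C\kappa^n
\]
with $\kappa<1$, uniformly for such $z$. The operator $\mathcal D^f$ is uniformly bounded as well, since $\Im s_j(E)>0$ for all $j\in\A_*$. Summing \eqref{e:series} yields \eqref{e:dir}.
\end{proof}

\subsection{The estimate for two permutations of order three}

We identify a permutation $P$ of $V$ with the unitary operator $\de_x\mapsto\de_{Px}$.

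\begin{prop}\label{p:perm}
Let $P_1,P_2$ be permutations of $V$ which move points by a bounded distance and satisfy $P_1^3=P_2^3=1$. Put $U=P_1P_2$. Suppose there are a Lipschitz function $f$ and $n\in\N$ with
\[
f(U^nx)\geq f(x)+1\qquad\text{for all }x\in V.
\]
Then $H=i(P_1-P_1^{-1})+i(P_2-P_2^{-1})$ is directed at $0$, and $0\in\si(H)$.
\end{prop}

\begin{proof}
For small $|z|$ and $l=1,2$ put
\[
T_l=i(P_l-P_l^{-1})-z/2,\qquad u_l=(i+T_l)(i-T_l)^{-1}.
\]
Each $u_l$ is a linear combination of $1,P_l,P_l^2$ whose coefficients are continuous in $z$. Evaluating at the three cube roots of unity shows that $u_l=P_l$ for $z=0$. For $z\in\h$ the normal operator $T_l$ has its spectrum in the lower half plane, so $\|u_l\|<1$.

The operator $1+u_l=2i(i-T_l)^{-1}$ is invertible, and $T_l=-i(1-u_l)(1+u_l)^{-1}$. Adding these two identities gives
\begin{equation}\label{e:Cayley}
H-z=-2i\,(1+u_1)^{-1}(1-u_1u_2)(1+u_2)^{-1}.
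\end{equation}
Hence, for small $z\in\h$,
\[
G(z)=\frac i2\,(1+u_2)\sum_{m\geq0}(u_1u_2)^m\,(1+u_1).
\]
By assumption $\|(U^n)^f\|\le e^{-1}$. By continuity $\|((u_1u_2)^n)^f\|\le1/2$ for small $|z|$. So the conjugated series converges uniformly, which is \eqref{e:dir}.

All orbits of $U$ are infinite, so $1-U$ is not invertible. By \eqref{e:Cayley} with $z=0$, neither is $H$.
\end{proof}

\subsection{Limits of the criterion}

The next statement is not needed for the theorems. It shows that \eqref{e:dir} requires a magnetic field and, for periodic operators, a non-amenable group.

\begin{prop}\label{p:nogo}
Let $H$ be directed at $E$. Suppose that $H$ is real, or that $V=\Lambda\times\{1,\dots,m\}$ and $H$ is invariant under the finitely generated amenable group $\Lambda$. Then $E\notin\si(H)$.
\end{prop}

\begin{proof}
If $H$ is real, $G(z)^{-f}$ is the transpose of $G(z)^f$. So $\|G(z)\|\le C$ near $E$ by \eqref{e:three}.

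In the second case consider the functions $f$, modulo constants, which satisfy \eqref{e:dir} with fixed $C,r$ and a fixed Lipschitz constant. This set is $\Lambda$-invariant, compact for pointwise convergence, and convex by \eqref{e:three}. By amenability it contains a fixed point $f$. Then $\partial K=[f,K]$ maps invariant kernels to invariant kernels.

Let $x_1,\dots,x_m$ represent the orbits, and let $\operatorname{tr}K=\sum_kK(x_k,x_k)$, a trace on the invariant operators. We have $(n+1)\operatorname{tr}(H^n\partial H)=\operatorname{tr}\partial(H^{n+1})=0$. Hence $\operatorname{tr}(\varphi(H)\partial H)=0$ for continuous $\varphi$. Since $\partial G=-G(\partial H)G$,
\[
\sum_{k,y}\big(f(y)-f(x_k)\big)|G(y,x_k)|^2=\operatorname{tr}(G^*\partial G)=-\operatorname{tr}(GG^*G\,\partial H)=0 .
\]
Using $e^{-2t}\geq1-2t$ we get $\operatorname{tr}(G^*G)\le\sum_k\|G^f\de_{x_k}\|^2\le mC^2$. Thus $\operatorname{tr}\Im G(z)\le mC^2\Im z$ near $E$, and all spectral measures vanish near $E$.
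\end{proof}

\section{Opening gaps at reciprocal energies}\label{s:Gaps}

Throughout this section $E\in\Sigma_0\setminus F$ is fixed. We write $\si_j=s_j(E)$ and $\gm_j=\Im\si_j$. Our aim is the following.

\begin{prop}\label{p:gap}
For every $\lm>0$ and $j\in\A$ there is a potential $v$ with $\|v\|\le\lm$ and $E\notin\si(L_j+v)$.
\end{prop}

We will construct a real solution whose amplitudes decay. This is possible because at a reciprocal energy the recursion has an invariant complex curve.

\subsection{An invariant curve}

For $y\in S_j$ put $p(y)=|\al(y)\be(y)|\,\gm_{a(y)}/\gm_j$, with the amplitudes taken at $E$. By Lemma~\ref{l:F} and \eqref{e:Hell}, $p$ is a strictly positive probability vector on each $S_j$. Let $m_y$ be the automorphism of $\h$ with
\[
m_y(\si_j)=\si_{a(y)},\qquad \al(y)\be(y)\,m_y'(\si_j)>0,
\]
and let $m(t)=(m_y(t))_{y\in S_j}$. Let $Z_j\subset\R$ consist of the poles of the $m_y$ and the real zeros of $\det(B_j-\diag m(t))$. This set is finite, because the determinant is rational and has no zeros in $\h$.

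\begin{lemma}\label{l:curve}
For $t\in\R\setminus Z_j$ we have $E-w_j+\Psi_j(m(t))=t$, and the amplitudes at $s=m(t)$ satisfy $|\al(y)|^2m_y'(t)=p(y)$.
\end{lemma}

\begin{proof}
The map $t\mapsto E-w_j+\Psi_j(m(t))$ sends $\h$ to $\h$ and fixes $\si_j$. Its derivative there is $\sum_yp(y)=1$. By the Schwarz lemma it is the identity.

For $t\in\h$ put $q_y(t)=\al(y)\be(y)m_y'(t)$, with the amplitudes taken at $m(t)$. Differentiation gives $\sum_yq_y=1$. Since $\Im m_y(t)=|m_y'(t)|\Im t$, identity \eqref{e:current} gives
\[
\sum_y|\al(y)|^2|m_y'|=\sum_y|\be(y)|^2|m_y'|=1 .
\]
Hence $\sum_y|q_y|\le1$, so each holomorphic function $q_y$ is nonnegative. It is therefore constant and equal to $p(y)$. Both identities extend to $\R\setminus Z_j$ by continuity.
\end{proof}

For real $t$ define an angle and a Poisson kernel by
\[
e^{i\theta_j(t)}=\frac{t-\si_j}{t-\ov{\si_j}},\qquad \Pi_j(t)=\frac{\gm_j}{|t-\si_j|^2}.
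\]
The function $\sin\theta_j$ vanishes only at $\Re\si_j$ and at infinity. In these coordinates $m_y$ is the rotation by $\vartheta_y=-\arg(\al(y)\be(y))$, with the amplitudes taken at $E$. That is,
\begin{equation}\label{e:rot}
\theta_{a(y)}(m_y(t))=\theta_j(t)+\vartheta_y,\qquad \Pi_{a(y)}(m_y(t))\,m_y'(t)=\Pi_j(t).
\end{equation}
By Lemma~\ref{l:F}~(3.) there are $j_0\in\A$ and $y_0\in S_{j_0}$ with $\sin\vartheta_{y_0}\neq0$. We call the corresponding edges of the tree \emph{special}.

\subsection{Construction of the potential}

\begin{proof}[Proof of Proposition~\ref{p:gap}]
Assume $\lm\le1$. Let $0<\eps\le\lm/2$, to be fixed below. We define real numbers $s_x$ and $v(x)$ from the root outwards, starting with $s_x=1$ at the root.

Suppose $s_x$ is given and $a(x)=k$. Let $\xi_x$ be the point of $[s_x-\lm/2,s_x+\lm/2]$ closest to $\Re\si_k$. Choose $t_x$ with
\[
|t_x-\xi_x|\le\eps,\qquad |t_x-\zeta|\geq\frac{\eps}{\#Z_k+1}\quad\text{for all }\zeta\in Z_k .
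\]
Set $v(x)=t_x-s_x$ and $s_y=m_y(t_x)$ for $y\in S_x$. Then $|v|\le\lm$, and the recursion at $z=E$ holds by Lemma~\ref{l:curve}.

\emph{Claim 1: $(s_x)$ is a solution.} If $m_y(\infty)\ne\infty$, then $m_y$ is bounded away from its pole, so $s_y$ is bounded. If $m_y(\infty)=\infty$, then
\[
\frac{|s_y-\Re\si_{a(y)}|}{\gm_{a(y)}}=\frac{|t_x-\Re\si_k|}{\gm_k}\le\frac{\max\{|s_x-\Re\si_k|,\eps\}}{\gm_k}.
\]
By induction $(s_x)$ is bounded. So the $t_x$ stay in compact subsets of $\R\setminus Z_k$, and the $D_x$ are uniformly bounded. This proves the claim.

Now put
\[
r_x=\frac{|t_x-\si_k|^2}{|s_x-\si_k|^2},\qquad r^0_x=\frac{|\xi_x-\si_k|^2}{|s_x-\si_k|^2}\le1 .
\]
Then $r_x\le(1+\eps/\gm_{\min})^2\,r_x^0$, where $\gm_{\min}=\min_k\gm_k$. Lemma~\ref{l:curve} and \eqref{e:rot} give
\begin{equation}\label{e:tele}
|\al(y)|^2=p(y)\,r_x\,\frac{\Pi_{a(y)}(s_y)}{\Pi_{a(x)}(s_x)},\qquad y\in S_x .
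\end{equation}

\emph{Claim 2: There is $c>0$, independent of $\eps$, such that for all small $\eps$ we have $\min\{r^0_x,r^0_y\}\le1-c$ on every special edge from $x$ to $y$.} Let $\de>0$ be small and $\eps\le\de$. Suppose $|\sin\theta_{j_0}(s_x)|<\de$. Then $s_x$ is close to $\Re\si_{j_0}$ or to infinity, and so is $t_x$. By \eqref{e:rot},
\[
|\sin\theta_{a(y)}(s_y)|\geq|\sin\vartheta_{y_0}|/2\geq\de,
\]
provided $\de$ is small enough. Thus $|\sin\theta|\geq\de$ at one of the two endpoints. Each set $\{t:|\sin\theta_k(t)|\geq\de\}$ is compact and avoids $\Re\si_k$. On it $r^0$ is a continuous function of $s$ with values less than one. This proves the claim.

Let $n=\#\A+1$. Since $M$ is irreducible, from every vertex $x_0$ there is a forward path of at most $n-1$ steps which ends with a special edge. The paths of length $n$ extending it have total $p$-weight at least $p_{\min}^n$. By Claim 2,
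\[
\sum_{x_1\in S_{x_0}}\cdots\sum_{x_n\in S_{x_{n-1}}}\ \prod_{i=1}^np(x_i)\,r_{x_{i-1}}\le(1+\eps/\gm_{\min})^{2n}\,(1-c\,p_{\min}^n)=:\kappa .
\]
Fix $\eps$ so small that $\kappa<1$. The corresponding sum over paths of length $ln$ is then at most $\kappa^l$. Along a path the Poisson kernels in \eqref{e:tele} telescope, and they are bounded above and below by Claim 1. So \eqref{e:norm} gives $\|X^{ln}\|^2\le C\kappa^l$. As $Y=X^*$, Lemma~\ref{l:fact} shows that $L_j+v-E$ is invertible.
\end{proof}

\section{Proof of the theorems}

\subsection{The free operator}

\begin{proof}[Proof of Proposition~\ref{p:bands}]
On $\Sigma$ the Green function at the root is continuous with positive imaginary part, by Lemma~\ref{l:rec}. So $\Sigma\subseteq\si_{\ac}(L)$. Everything except $\Sigma\neq\emptyset$ now follows from Lemma~\ref{l:F}.

If $\Sigma$ were empty, $\si(L)$ would be finite, and $L$ would be annihilated by a monic polynomial of some degree $n$. But the matrix element of this polynomial between $o$ and a vertex $x$ with $|x|=n$ is a product of entries of the $c_j$, which is not zero.
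\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
(a) Here $D$ is symmetric, so $\al=\be$ and $Q\gm=\gm$ by \eqref{e:Hell}.

(b) Suppose $E\in\Sigma_0$. Let $\pi\ne0$ be a nonnegative vector with $\pi Q=\pi$. Pairing \eqref{e:Hell} with $\pi$ shows that $|\al|=|\be|$ on $S_j$ whenever $\pi_j>0$. By Lemma~\ref{l:pair}, all triangles belonging to such a label have flux in $\pi\Z$, and $\al(y)\be(y)\ne0$ for the coupled $y\in S_j$. For uncoupled $y$ we have $\al(y)\be(y)=|c_j(y)|^2/s_{a(y)}^2\ne0$. Hence $\pi_j>0$ and $M_{j,k}>0$ imply $\pi_k>0$. By irreducibility $\pi_j>0$ for all $j$. So all fluxes lie in $\pi\Z$, contrary to the assumption.

(c) Let $\mathcal M$ be the connected real analytic manifold of tuples $(E,\si,\hat c,B)$, where $E\in\R$, $\si\in\h^\A$, the $\hat c_j\in\C^{S_j}$ are unit vectors and the $B_j$ are as before. By \eqref{e:current} there are unique $t_j>0$ and $w_j\in\R$ such that $\si$ solves \eqref{e:rec} for $j\in\A$ at $z=E$ with $c_j=t_j\hat c_j$. This defines a smooth map
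\[
\Theta:(E,\si,\hat c,B)\mapsto(E,w,c,B)
\]
between manifolds of equal dimension.

Choose $y\in S_j$ with $\#S_j\geq2$. The function $|\al(y)|^2-|\be(y)|^2$ is real analytic on $\mathcal M$, and by Lemma~\ref{l:pair} it does not vanish identically. So its zero set is a null set, and so is the image of this set under $\Theta$. The image contains every $(E,w,c,B)$ with $E\in\Sigma_0\setminus F$. By Fubini's theorem, $\Sigma_0\setminus F$ is a null set for almost every $(w,c,B)$. Being open, it is then empty.
\end{proof}

For the Husimi cactus with $\theta=\pi/2$, equation \eqref{e:rec} reads $z=s(s^2+1)/(s^2-1)$. This cubic in $s$ has discriminant $4(z^4-11z^2-1)$, so for real $z$ it has nonreal roots exactly if $z^2<\phi^5$. In that range the real root lies in $(-1,1)$, where $z$ is a decreasing function of $s$. The branch through this root therefore does not map $\h$ to $\h$. Hence $s(z)$ is the branch through the root in $\h$, and $\Sigma=(-\phi^{5/2},\phi^{5/2})$.

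\subsection{Stability and instability on trees}

\begin{proof}[Proof of Theorem~\ref{main1}]
We have $\Sigma_+\subseteq\si(L)$, so Proposition~\ref{p:tree} and Proposition~\ref{p:crit}~(1.) apply at each $E\in\Sigma_+$. A compact set $I$ is covered by finitely many of the resulting intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
By Proposition~\ref{p:tree} and Proposition~\ref{p:crit}~(2.), $\Sigma_+\subseteq\si_{\ac}(L+W)$, and there is no singular continuous spectrum in $\Sigma_+$. By Weyl's theorem,
\begin{equation}\label{e:Weyl}
\si_{\mathrm{ess}}(L+W)\subseteq\si(L)\subseteq\Sigma_+\cup\Sigma_0\cup F .
\end{equation}
If $\Sigma_0$ is finite, the continuous parts of all spectral measures are thus carried by $\Sigma_+$. Moreover, $\clos\Sigma_+=\clos\Sigma=\si_{\ac}(L)$, because $\Sigma$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\mu_x^v$ be the spectral measure of $L+v$ at $\de_x$. By Theorem~\ref{main4} and \eqref{e:Weyl}, it suffices to find $v$ such that no $\mu_x^v$ has an absolutely continuous part in $\Sigma_0\setminus F$. We may assume that this set is nonempty. Exhaust it by increasing nonempty compact sets $I_k$. We fix $v$ on larger and larger balls, in stages $k=1,2,\dots$, beginning with $v(o)=0$.

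At stage $k$, use Proposition~\ref{p:gap} to cover $I_k$ by finitely many bounded open intervals $J_1,\dots,J_l$ with the following property. For each $i$ and each $j\in\A$ there is a potential $v_{i,j}$ with $\|v_{i,j}\|\le\lm/k$ and $J_i\cap\si(L_j+v_{i,j})=\emptyset$. We treat these intervals in turn.

Suppose $v$ has been fixed for $|x|\le n$. Extend it to a potential $\tilde v$ by using $v_{i,a(y)}$ on $\T_y$ for each $y$ with $|y|=n+1$. Then $L+\tilde v$ is a finite rank perturbation of the direct sum of a finite matrix and the operators on these forward trees. So its spectrum in $J_i$ is discrete. Choose a compact set $K_{k,i}\subset J_i$ disjoint from $\si(L+\tilde v)$, with Lebesgue measure $|J_i\setminus K_{k,i}|\le2^{-k}/l$.

Each moment of $\mu_x^v$ depends on finitely many values of $v$. Approximate by polynomials a nonnegative continuous function which is $1$ on $K_{k,i}$ and $0$ on $\si(L+\tilde v)$. This gives $n'>n$ such that
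\[
\mu_x^{v}(K_{k,i})\le2^{-k}/l,\qquad |x|\le k,
\]
for every $v$ with $\|v\|\le\lm$ which agrees with $\tilde v$ on the ball of radius $n'$. We fix $v=\tilde v$ on that ball and go to the next interval.

The resulting potential is bounded by $\lm$ and vanishes at infinity. The sets $K_k=\bigcup_iK_{k,i}$ satisfy $|I_k\setminus K_k|\le2^{-k}$ and $\mu_x^v(K_k)\le2^{-k}$ for $|x|\le k$. Hence $\bigcup_m\bigcap_{k\geq m}K_k$ is a null set for every $\mu_x^v$. By the Borel--Cantelli lemma it contains almost every point of $\Sigma_0\setminus F$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Part (a) follows from Theorem~\ref{main2} and Theorem~\ref{main3}~(a).

For (b), note first that for $z\in\h$ the system \eqref{e:rec}, $j\in\A$, has only one solution in $\h^\A$. Indeed, for any such solution \eqref{e:current} gives
\[
\sum_{y\in S_j}|\al(y)|^2\Im s_{a(y)}=\sum_{y\in S_j}|\be(y)|^2\Im s_{a(y)}=\Im s_j-\Im z .
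\]
So $X$ and $Y$ have spectral radius less than one, and Lemma~\ref{l:fact} identifies $-1/s_j$ with the Green function of $L_j$ at the root.

Let $E\in I$. The Jacobian $1-N(E)$ of $L^0$ is invertible by Lemma~\ref{l:F}. The implicit function theorem gives a continuous solution in $\h^\A$ for $(z,\kappa)$ near $(E,0)$. By uniqueness, a fixed neighborhood of $E$ lies in the set $\Sigma$ of $L^\kappa$ for all small $\kappa$. By compactness the same is true for $I$. Now apply Theorem~\ref{main3}~(b) and Theorem~\ref{main1}.
\end{proof}

\subsection{Hyperbolic lattices and groups}

\begin{proof}[Proof of Theorem~\ref{main5}]
By Propositions~\ref{p:crit} and~\ref{p:perm}, it suffices to exhibit $P_1$, $P_2$ and $f$.

(a) Let $P_1$ move each vertex one step along its oriented black triangle, and let $P_2$ do the same along the white triangle. Then $H$ has the form required in Proposition~\ref{p:perm}.

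The half turn about a vertex is a symmetry of the tiling which exchanges the two triangles at that vertex. So the edges line up to form complete geodesics. Along such a geodesic, black and white triangles alternate and lie on opposite sides. Hence all its edges point in the same direction, and $U=P_1P_2$ moves each vertex two steps forward along one of these geodesics.

Let $\omega$ be a smooth $1$-form on the hyperbolic plane whose integral along every oriented edge is $1$, with $\omega$ and $d\omega$ bounded. A sum of congruent bump forms, supported in small discs around the midpoints of the edges, will do. Fix a vertex $o$ and put $f(x)=\int_{[o,x]}\omega$, where $[o,x]$ is the geodesic segment. Geodesic triangles have area at most $\pi$, so Stokes' theorem gives
\[
\Big|f(y)-f(x)-\int_{[x,y]}\omega\Big|\le\pi\|d\omega\|_\infty .
\]
Thus $f$ is Lipschitz, and $f(U^nx)-f(x)\geq2n-\pi\|d\omega\|_\infty\geq1$ for large $n$.

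(b) Let $\Phi$ be the quasimorphism and $\Delta>0$ its defect. Homogeneous quasimorphisms are invariant under conjugation. By a lemma of Bavard \cite{Ba}, see also \cite[Lemma~2.24]{Ca},
\[
\Delta=\sup_{g,h}|\Phi(ghg^{-1}h^{-1})| .
\]
Changing the sign of $\Phi$ if necessary, we find $g,h$ with $\Phi(ghg^{-1}h^{-1})=b>0$. Put $h_0=g$, $h_1=h^{-1}$ and $h_2=hg^{-1}$. Then $h_0h_1h_2=1$ and $h_0h_2h_1=ghg^{-1}h^{-1}$. On $\Lambda\times\Z_3$ define
\[
P_1(x,k)=(x,k+1),\qquad P_2(x,k)=(xh_k,k+1),\qquad f(x,k)=\Phi(x).
\]
Both permutations have order three, move points by a bounded distance and commute with left multiplication. The function $f$ is Lipschitz, since $|\Phi(xs)-\Phi(x)|\le|\Phi(s)|+\Delta$.

Finally, $U^3(x,k)=(xh_kh_{k+2}h_{k+1},k)$, and each $h_kh_{k+2}h_{k+1}$ is conjugate to $h_0h_2h_1$. Therefore
\[
f(U^{3n}(x,k))-f(x,k)\geq nb-\Delta\geq1
\]
for large $n$.
\end{proof}

\end{document}
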